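# A short construction of ancient shrinking spherical interfaces in the Allen–Cahn flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino and Gkikas constructed ancient radial solutions of the parabolic Allen–Cahn equation with any number of transition layers near the shrinking sphere. We give a short, self-contained proof of their theorem. One energy estimate and Brouwer's theorem replace the Lyapunov–Schmidt reduction. The required coercivity follows from the Cauchy–Schwarz inequality.

## 1. Introduction

Fix $n\ge2$ and $k\ge1$, and consider
$$v_t=\Delta v+(1-v^2)v,\qquad x\in\mathbb R^n. \tag{1}$$
For large negative $t$, define $r_1(t)<\dots<r_k(t)$ by
$$\frac1k\sum_{j=1}^k r_j=\sqrt{-2(n-1)t},\qquad r_{j+1}-r_j=\frac1{\sqrt2}\log\frac{96\,|t|}{j(k-j)\log|t|}.$$
Thus there are constants $\gamma_j$ such that
$$r_j(t)=\sqrt{-2(n-1)t}+\frac1{\sqrt2}\Big(j-\frac{k+1}2\Big)\log\frac{|t|}{\log|t|}+\gamma_j .$$

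**Theorem.** *Equation (1) has a smooth radial solution $v:\mathbb R^n\times\mathbb R\to[-1,1]$ such that, uniformly in $x$ as $t\to-\infty$,*
$$v(x,t)=\sum_{j=1}^k(-1)^{j-1}\tanh\frac{|x|-r_j(t)}{\sqrt2}-\frac{1+(-1)^k}2+O\big((\log|t|)^{-1/2}\big).$$

This contains Theorems 1.1 and 1.2 of del Pino and Gkikas [4], which are stated with $O(1)$ in place of $\gamma_j$ and with remainder $o(1)$. (The additive constant is the one in the abstract and proof of [4]. The display before Theorem 1.2 in the arXiv version misprints $(-1)^k$ as $(-1)^{k-1}$.)

**Previous work.** Bronsard and Kohn [1] treated a single radial layer on compact time intervals, in the singular limit. The only proof of the ancient $k$-layer theorem that I know is the one in [4]. It needs:

- a weighted $L^\infty$ theory for a projected linear equation, based on barriers, a blow-up argument and a spectral gap;
- three contraction arguments;
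- Lipschitz estimates for the remainder as a function of the layer trajectories;
- the diagonalisation of a linearised Toda system.

The recent extension to catenoids [6] follows the same scheme.

**What is new.** The contribution is a proof that needs none of these steps and treats all $k$ at once. We solve the ordinary Cauchy problem, starting from an exact sum of $k$ layers at a very negative time, and argue as follows.

1. We track the layers by a globally Lipschitz ODE. No orthogonality conditions are imposed.
2. One energy estimate bounds the remainder. It rests on an elementary inequality (Lemma 1) whose gradient term has a decaying weight, so it can be summed over the layers without cutoffs.
3. The layer positions can leave a small box around their intended values only transversally. By Brouwer's theorem, some initial positions never leave it. We then send the initial time to $-\infty$.

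**Borrowed ideas.** Stannat [9] tracked a single front by a relaxation ODE, and used Poincaré-type inequalities in place of spectral theory. The combination of compactness and topological shooting follows Merle [8] and Côte, Martel and Merle [3], and the shooting principle goes back to Ważewski [10]. The exponential interaction law is classical [2, 5] and is rederived below. No result from these papers is used.

## 2. Preliminaries

We work with the rescaled equation
$$u_t=\Delta u+f(u),\qquad f(u)=2u(1-u^2). \tag{2}$$
If $u$ solves (2), then $v(x,t)=u(x/\sqrt2,t/2)$ solves (1). Put $w=\tanh$ and $q=w'=1-w^2$. Then
$$w''+f(w)=0,\quad q''+f'(w)q=0,\quad f'(w)=6q-4,\quad \int_{\mathbb R} q=2,\quad \int_{\mathbb R} q^2=\frac43 .$$

We use three textbook facts. The first is that a cube does not retract onto its boundary (Brouwer). The second is interior parabolic regularity. The third is well-posedness of (2), in the following form (see e.g. [7]).

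**(P)** Let $u_0$ be radial and $k$-Lipschitz, with $|u_0|\le1$ and $u_0-\sigma\in H^1(\mathbb R^n)$ for some $\sigma\in\{\pm1\}$. The solution with $u(t_0)=u_0$ is global, radial, and smooth for $t>t_0$. It satisfies
$$|u|\le1,\qquad |\nabla u|\le C(n,k),\qquad u-\sigma\in C([t_0,\infty);H^1)\cap C^1((t_0,\infty);L^2).$$
It depends continuously on $u_0$ in the sup norm, locally uniformly in time.

The two bounds come from the maximum principle and from Duhamel's formula on time intervals of length at most one.

**Lemma 1.** *There are $c,\theta\in(0,1)$ and $K>0$ such that the compactly supported function $V=(f'(w)+c)_+$ satisfies*
$$\int_{\mathbb R}V\psi^2\le\theta\int_{\mathbb R}q\,\psi'^2+K\Big(\int_{\mathbb R}q\,\psi\Big)^2$$
*for every bounded Lipschitz function $\psi$.*

*Proof.* Let $\bar\psi=\frac12\int q\psi$. Integration by parts gives
$$2(\psi(s)-\bar\psi)=\int_{-\infty}^s(1+w)\psi'-\int_s^\infty(1-w)\psi' .$$
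Since $(1\pm w(s))^2/q(s)=e^{\pm2s}$, the Cauchy–Schwarz inequality yields
$$(\psi(s)-\bar\psi)^2\le\frac{\cosh2s}4\int q\,\psi'^2 .$$
As $\cosh 2s=2/q-1$, we have
$$f'(w)\cosh2s=2q-\frac{8(1-q)^2}{q}<2q\qquad(s\ne0).$$
Hence $\frac14\int f'(w)_+\cosh2s\,ds<1$. For small $c>0$ we therefore still have $\frac14\int V\cosh2s\,ds<1$. Now multiply
$$\psi^2\le(1+\kappa)(\psi-\bar\psi)^2+(1+\kappa^{-1})\bar\psi^2$$
by $V$ and integrate, with $\kappa>0$ small. ∎

**Notation.** Put
$$m=n-1,\qquad \tau=-t,\qquad \varepsilon=\tau^{-1/2},\qquad R=\sqrt{2m\tau}.$$
A dot denotes $d/dt$, so $\dot R=-m/R$. We always assume $t\le-T$, where $T$ is large. The number $T$, all constants, and all $o(\cdot)$ bounds as $\tau\to\infty$ depend only on $n$ and $k$. We write $\tilde O(X)$ for a quantity bounded in absolute value by $C(\log\tau)^CX$. Vectors carry the maximum norm.

For functions of $r=|x|$ we use
$$\langle g,h\rangle=\int_0^\infty gh\,\mu\,dr,\qquad \|g\|^2=\langle g,g\rangle,\qquad \mu(r)=\min(1,r/A)^m,\qquad A=\sqrt{m/c}.$$
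Note that $\mu(0)=0$, that $\mu/r$ is bounded, and that $\|g\|\le C\|g\|_{L^2(\mathbb R^n)}$. With $\Delta=\partial_r^2+\frac mr\partial_r$, integration by parts reads
$$\langle\Delta g,h\rangle=-\langle g_r,h_r\rangle+\int_A^\infty\frac mr\,g_rh\,dr. \tag{3}$$

## 3. The sum of layers

For $\rho\in\mathbb R^k$ and $r\in\mathbb R$, set
$$\sigma_j=(-1)^{j-1},\qquad w_j=w(r-\rho_j),\qquad q_j=q(r-\rho_j),\qquad Z_j=\sigma_jq_j,$$
$$U=U_\rho=-1+\sum_j\sigma_j(1+w_j)=\sum_j\sigma_jw_j-\frac{1+(-1)^k}2 .$$
Then $U'=\sum_j Z_j$ and $\partial_{\rho_j}U=-Z_j$. If $\rho_1<\dots<\rho_k$, the terms $1+w_j\in(0,2)$ decrease in $j$, so $|U|\le1$.

Let $\rho^*(t)\in\mathbb R^k$ have mean $R$ and gaps $d_j^*=\rho^*_{j+1}-\rho^*_j$, $1\le j<k$, where
$$24e^{-2d_j^*}=\alpha_j\lambda,\qquad \alpha_j=\frac{j(k-j)}2,\qquad \lambda=\frac{\log\tau}{4\tau}. \tag{4}$$
Call $\rho$ *admissible* at time $t$ if $|\rho-\rho^*(t)|\le1$. In this section $\rho$ is admissible. Write $d_j=\rho_{j+1}-\rho_j$, with $d_0=d_k=\infty$. Then
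$$\rho_j-R=\tilde O(1),\qquad e^{-d_j}=\tilde O(\varepsilon).$$

Let $b_j=(\rho_j+\rho_{j+1})/2$, with $b_0=-\infty$ and $b_k=\infty$. Let $J_j=(b_{j-1},b_j)$ be the set of points closest to $\rho_j$. From $q(s)\le4e^{-2|s|}$ we get, for $\ell=1,2,\infty$ and $i\ne j$,
$$\|q_j\|_{L^\ell(\mathbb R)}=\tilde O(1),\qquad \|q_j\|_{L^\ell(\mathbb R\setminus J_j)}=\tilde O(\varepsilon),\qquad \|q_iq_j\|_{L^\ell(\mathbb R)}=\tilde O(\varepsilon^2). \tag{5}$$
These bounds persist if the functions are multiplied by a fixed positive power of $|r-R|$. We also have
$$\|q_j\|_{L^\ell(-\infty,R/2)}=O(e^{-R/2}). \tag{6}$$
So for integrands bounded by $C\sum_j q_j$, the region $r\le R/2$ contributes only $O(e^{-R/2})$. Outside this region, $\mu=1$.

On $J_j$ we can write
$$U=\sigma_jw_j+\sum_{i\ne j}g_i,\qquad g_i=\sigma_i(w_i-\operatorname{sgn}w_i),\qquad |g_i|\le q_i\le q_j. \tag{7}$$
Since $f'$ is even, (5) and (7) give
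$$f'(U)=f'(w_j)+\tilde O(\varepsilon)\quad\text{on }J_j. \tag{8}$$

**Lemma 2.** *Let $E=U''+f(U)+\big(\frac mr-\frac mR\big)U'$. Then*
$$|\langle E,g\rangle|\le\tilde O(\varepsilon^2)\|g\|+O(e^{-R/2})\qquad\text{whenever }|g|\le2, \tag{9}$$
$$-\tfrac34\langle E,Z_j\rangle=\frac{\rho_j-R}{2\tau}+24\big(e^{-2d_j}-e^{-2d_{j-1}}\big)+\tilde O(\varepsilon^3). \tag{10}$$

*Proof.* Write $E=I+G$, where $I=U''+f(U)=f(U)-\sum_i\sigma_if(w_i)$.

*The interaction term $I$.* On $J_j$, (7) and Taylor's formula give
$$f(U)=\sigma_jf(w_j)+(6q_j-4)\sum_{i\ne j}g_i+O\Big(\sum_{i\ne j}q_i^2\Big),$$
and $\sigma_if(w_i)=-4g_i+O(q_i^2)$ for $i\ne j$. Thus $|I|\le Cq_j\sum_{i\ne j}q_i$ on $J_j$. By (5), $I$ is $\tilde O(\varepsilon^2)$ in $L^1(\mathbb R)$ and in $L^2(\mathbb R)$.

We have $Z_j=U'\mathbf 1_{J_j}+\tilde O(\varepsilon)$ uniformly. Also $IU'=H'$, where $H=\frac12\big(U'^2-(1-U^2)^2\big)$. Therefore
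$$\int_{\mathbb R}IZ_j=H(b_j)-H(b_{j-1})+\tilde O(\varepsilon^3).$$
Here $H(\pm\infty)=0$. At a finite midpoint $b_j$ we have $w_j=-w_{j+1}=\tanh(d_j/2)$ and $Z_j+Z_{j+1}=0$, while every other $q_i$ is $\tilde O(\varepsilon^3)$. So at $b_j$,
$$U'=\tilde O(\varepsilon^3),\qquad \sigma_jU=1-4e^{-d_j}+\tilde O(\varepsilon^2),\qquad H=-32e^{-2d_j}+\tilde O(\varepsilon^3).$$

*The curvature term $G$.* For $r\ge R/2$,
$$\frac mr-\frac mR=-\frac{r-R}{2\tau}+O\big(\varepsilon^3(r-R)^2\big).$$
By (5), $G$ is $\tilde O(\varepsilon^2)$ in $L^2(R/2,\infty)$. Since $q$ is even,
$$\int_{R/2}^\infty GZ_j=-\frac1{2\tau}\int_{\mathbb R}(r-R)q_j^2\,dr+\tilde O(\varepsilon^3)=-\frac43\,\frac{\rho_j-R}{2\tau}+\tilde O(\varepsilon^3).$$

Finally, $|I|$ and $|G|\mu$ are bounded by $C\sum_i q_i$, so (6) handles the region $r\le R/2$. Adding the estimates for $I$ and $G$ gives (9) and (10). ∎

## 4. Tracking the layers

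Fix $t_0<-T$ and a vector $\rho^0$ that is admissible at $t_0$. Let $u$ be the solution of (2) with $u(x,t_0)=U_{\rho^0}(|x|)$, given by (P). With $K$ from Lemma 1, define $\rho(t)$ on $[t_0,-T]$ by
$$\dot\rho_j=\dot R-Kp_j,\qquad p_j=\langle u-U_\rho,Z_j\rangle,\qquad \rho(t_0)=\rho^0. \tag{11}$$
The right-hand side is continuous in $t$ and globally Lipschitz in $\rho\in\mathbb R^k$, because $u$ and $U_\rho$ are bounded and $q,q'$ are integrable. Hence $\rho$ exists on the whole interval, and $\rho$ and $p$ are continuous in $(t,\rho^0)$.

The remainder $\phi=u-U_{\rho(t)}$ vanishes at $t_0$ and satisfies
$$\phi_t=\Delta\phi+f'(U)\phi+N+E-K\sum_ip_iZ_i,\qquad |N|\le C\phi^2. \tag{12}$$

**Lemma 3.** *If $\rho(t)$ is admissible on $[t_0,t_1]$, then on this interval*
$$\|\phi\|\le\varepsilon^{3/2},\qquad |p|\le C\varepsilon^{3/2},\qquad \sup_r|\phi|\le C\varepsilon^{3/(n+2)}.$$

*Proof.* We have $|\phi|\le2$ and $|\phi_r|\le C$. If $|\phi(r_0)|=h$, then $|\phi|\ge h/2$ on $[r_0,r_0+h/C]$. Since $\mu$ is nondecreasing, this gives
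$$\sup_r|\phi|^{n+2}\le C\|\phi\|^2. \tag{13}$$
Also $|p|\le C\|\phi\|$. It therefore suffices to prove the first bound.

Pair (12) with $\phi$. By (3) and one more integration by parts,
$$\langle\Delta\phi,\phi\rangle=-\|\phi_r\|^2-\frac m{2A}\phi(A)^2+\int_A^\infty\frac m{2r^2}\phi^2\,dr\le-\|\phi_r\|^2+\frac c2\|\phi\|^2 .$$
By (8), $f'(U)\le\sum_jV(r-\rho_j)-c+o(1)$. Apply Lemma 1 to $\psi(s)=\phi(\max(A,\rho_j+s))$, for which $\int q\psi=\sigma_jp_j+O(e^{-R/2})$. Sum over $j$, noting that $\theta\sum_jq_j\le\theta+o(1)\le1$ by (5). The result is
$$\langle f'(U)\phi,\phi\rangle\le\|\phi_r\|^2+K\sum_jp_j^2-(c-o(1))\|\phi\|^2+O(e^{-R/2}).$$
The last term of (12) contributes exactly $-K\sum_j p_j^2$. Together with (9), we obtain for $t>t_0$
$$\frac12\frac d{dt}\|\phi\|^2\le-\Big(\frac c2-o(1)-C\sup_r|\phi|\Big)\|\phi\|^2+\tilde O(\varepsilon^2)\|\phi\|+O(e^{-R/2}).$$

Suppose there is a first time at which $\|\phi\|=\varepsilon^{3/2}$. By (13), the right-hand side is then $-(\frac c2-o(1))\varepsilon^3<0$. This is impossible, because $\varepsilon$ increases with $t$. ∎

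We now introduce the corrected relative positions
$$\xi_j=\rho_j-R-\tfrac34p_j .$$
The correction removes the relaxation term $-Kp_j$ from the equations of motion.

**Lemma 4.** *If $\rho(t)$ is admissible on $[t_0,t_1]$, then on this interval*
$$\dot\xi_j=\frac{\xi_j}{2\tau}+24\Big(e^{-2(\xi_{j+1}-\xi_j)}-e^{-2(\xi_j-\xi_{j-1})}\Big)+\tilde O(\tau^{-5/4}), \tag{14}$$
*with the conventions $\xi_0=-\infty$ and $\xi_{k+1}=\infty$.*

*Proof.* By (11) and (12),
$$\dot p_j=\langle\Delta\phi+f'(U)\phi,Z_j\rangle+\langle N,Z_j\rangle-\dot\rho_j\langle\phi,Z_j'\rangle+\langle E,Z_j\rangle+\sum_i(\dot\rho_i-\dot R)\langle Z_i,Z_j\rangle .$$
By (3) and (P), the right-hand side is continuous up to $t_0$. So $\xi$ is $C^1$ on $[t_0,-T]$, and the identity also holds at $t_0$.

In the first term, use (3), discard $r\le R/2$ by (6), and integrate by parts again. Since $Z_j''=-f'(w_j)Z_j$, that term equals
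$$\int_{R/2}^\infty\phi\,\Big[\big(f'(U)-f'(w_j)\big)Z_j-\Big(\frac mrZ_j\Big)'\Big]dr+O(e^{-R/2}).$$
The bracket is $\tilde O(\varepsilon)$ in $L^2(R/2,\infty)$ by (5) and (8). By Lemma 3, the first term is therefore $\tilde O(\varepsilon^{5/2})$.

The second term is $O(\|\phi\|^2)=O(\varepsilon^3)$. The third is $O(\varepsilon^{5/2})$, because $\dot\rho_j=O(\varepsilon)$ by (11). The final sum is $\frac43(\dot\rho_j-\dot R)+\tilde O(\varepsilon^3)$ by (5). Hence
$$\dot\xi_j=-\tfrac34\langle E,Z_j\rangle+\tilde O(\varepsilon^{5/2}).$$
Now use (10). Replacing each $\rho_i-R$ there by $\xi_i$ costs only $\tilde O(\varepsilon^2)|p|$. ∎

## 5. Choosing the initial positions

We measure the deviation from $\rho^*$ by $y=(y_0,\dots,y_{k-1})$, where
$$y_0=\frac1k\sum_j\xi_j,\qquad y_j=\xi_{j+1}-\xi_j-d_j^*\quad(1\le j<k).$$
These are the mean and the gaps of the vector $\rho-\rho^*-\frac34p$, so
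$$|\rho-\rho^*|\le C(|y|+|p|). \tag{15}$$
Put $\delta(t)=(\log\tau)^{-1/2}$.

**Lemma 5.** *Suppose $|y|\le\delta$ on $[t_0,t_1]$, where $t_0\le t_1\le -T$. Then on this interval:*

(a) *$\sup_r|u-U_{\rho^*}|\le C\delta$;*

(b) *whenever $y_j=\pm\delta$, we have $\pm\dot y_j>\dot\delta$.*

*Proof.* As long as $\rho$ is admissible, (15) and Lemma 3 give $|\rho-\rho^*|\le C\delta\le\frac12$. By continuity, $\rho$ is admissible on all of $[t_0,t_1]$. Part (a) follows from Lemma 3, since $|u-U_{\rho^*}|\le|\phi|+k|\rho-\rho^*|$.

For (b), note that $\dot\delta=\delta/(2\tau\log\tau)=o(\delta/\tau)$. When we sum (14) over $j$, the exponentials cancel, leaving
$$\dot y_0=\frac{y_0}{2\tau}+o(\delta/\tau).$$
This proves (b) for $j=0$.

For $1\le j<k$, (4) gives
$$\frac{d_j^*+y_j}{2\tau}-\dot d_j^*=\lambda+O\Big(\frac{\log\log\tau}\tau\Big)=\lambda\,(1+o(\delta)).$$
Subtracting consecutive equations in (14) therefore yields
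$$\dot y_j=\lambda\Big(1+\alpha_{j-1}e^{-2y_{j-1}}-2\alpha_je^{-2y_j}+\alpha_{j+1}e^{-2y_{j+1}}+o(\delta)\Big),$$
where the terms with $\alpha_0=\alpha_k=0$ are absent. Observe that $\alpha_{j-1}-2\alpha_j+\alpha_{j+1}=-1$.

If $y_j=\delta$, then $y_{j\pm1}\le\delta$, and so
$$\dot y_j\ge\lambda\big(1-e^{-2\delta}+o(\delta)\big)\ge\lambda\delta>\dot\delta .$$
If $y_j=-\delta$, then $y_{j\pm1}\ge-\delta$, and so
$$\dot y_j\le\lambda\big(1-e^{2\delta}+o(\delta)\big)\le-\lambda\delta<-\dot\delta .\qquad∎$$

**Proof of the Theorem.** Fix $t_0<-T$ and let $Q=[-1,1]^k$. Since $p(t_0)=0$, each $\eta\in Q$ determines a unique $\rho^0$ with $y(t_0)=\delta(t_0)\eta$. This $\rho^0$ is affine in $\eta$, and it is admissible by (15). Define
$$t_*(\eta)=\max\{t\in[t_0,-T]:\ |y|\le\delta\text{ on }[t_0,t]\}.$$

Suppose that $t_*(\eta)<-T$ for every $\eta\in Q$. By Lemma 5(b), $|y|<\delta$ on $[t_0,t_*)$, and $|y|>\delta$ immediately after $t_*$. Since $y$ is continuous in $(t,\eta)$, it follows that $t_*$ is continuous. Lemma 5(b) also shows that $t_*=t_0$ on $\partial Q$. Thus
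$$\eta\longmapsto y(t_*(\eta))/\delta(t_*(\eta))$$
is a retraction of $Q$ onto $\partial Q$, contradicting Brouwer's theorem.

So $t_*(\eta)=-T$ for some $\eta$. By Lemma 5(a), the corresponding radial solution $u:\mathbb R^n\times[t_0,\infty)\to[-1,1]$ satisfies
$$\sup_x\big|u(x,t)-U_{\rho^*(t)}(|x|)\big|\le C(\log|t|)^{-1/2}\qquad(t_0\le t\le-T), \tag{16}$$
with $C$ and $T$ independent of $t_0$.

Let $t_0\to-\infty$. By interior parabolic estimates, a subsequence of these solutions converges locally smoothly to a radial solution $u:\mathbb R^n\times\mathbb R\to[-1,1]$ of (2). The limit satisfies (16) for all $t\le-T$.

Finally, $v(x,t)=u(x/\sqrt2,t/2)$ solves (1). By (4), $\sqrt2\,\rho_j^*(t/2)=r_j(t)+O(1/\log|t|)$, so (16) gives the stated expansion. ∎
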